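\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nT}{\mathbb T}
\newcommand{\nR}{\mathbb R}
\newcommand{\nM}{\mathbb M}
\newcommand{\nS}{\mathbb S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wn}[1]{\left\|#1\right\|_{(\lambda)}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}\par\smallskip}

\begin{document}
\title[Complex Fluids With Bounded Stress]{Global Existence and Uniqueness for
Complex Fluids Without Stress Diffusion and With Merely Bounded Initial
Microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

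\begin{abstract}
We prove a Yudovich-type theorem for viscous incompressible fluids whose extra
stress is a bounded, Lipschitz functional of the history of the velocity
gradient along particle paths. Weak solutions exist globally and are unique for
the two-dimensional Navier-Stokes equations with initial velocity in $L^2$, and
for creeping flow in two and three dimensions. For the three-dimensional
Navier-Stokes equations the same holds for a short time, with velocity in $L^3$.
The initial microstructure is only assumed bounded and measurable, whereas the
earlier uniqueness theorems known to us require it to be continuous. The result
covers the Smoluchowski model for suspensions of rods, corotational models with
bounded stress, and integral models of Doi-Edwards type.

One step of the proof uses the method of Larios, Lunasin and Titi for the
non-diffusive Boussinesq system, in which the transported quantity is written as
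a Laplacian and Yudovich's argument is applied to the potential. This handles a
passively transported stress. To handle the response of the stress to the flow,
we apply Yudovich's argument to the gradient of the relative
displacement of two flows.
\end{abstract}
\maketitle

\section{Introduction}
An incompressible fluid that carries a microstructure, such as rods or polymer
chains, moves in the periodic box $\nT^d$, $d=2,3$, according to
\begin{subequations}\label{flow}
\begin{alignat}{2}
\kappa(\partial_tu+u\cdot\nabla u)&=\Delta u-\nabla p+\nabla\cdot\sigma,
 \qquad&&\text{in }(0,T)\times\nT^d,\\
\nabla\cdot u&=0,&&\text{in }(0,T)\times\nT^d,\\
\kappa u(0,x)&=\kappa u_0(x),&&\text{in }\nT^d.
\end{alignat}
\end{subequations}
The unknowns are the velocity $u$, the pressure $p$ and the extra stress
$\sigma$. The solvent viscosity is scaled to one. The value $\kappa=1$ gives the
Navier-Stokes equations, and $\kappa=0$ gives creeping flow. Let $X(t,a)$ be the
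path of the particle that starts at $a$. If the microstructure does not diffuse
in space, the stress at a particle is determined by the deformation that this
particle has undergone:
\begin{equation}\label{law}
\sigma(t,X(t,a))=\fS\big(a,G(\cdot,a)\big)(t),\qquad
G(t,a):=(\nabla u)(t,X(t,a)).
\end{equation}
The dependence on $a$ contains the initial state of the microstructure. We write
$P_\kappa^{\fS}$ for the problem \eqref{flow}--\eqref{law}.

We have three families of models in mind. The first is the Smoluchowski model for
rods, whose orientations $n\in\nS^{d-1}$ have distribution $f(t,x,dn)$:
\begin{subequations}\label{doi}
\begin{gather}
\partial_tf+u\cdot\nabla f+\nabla_n\cdot\big(f\,(\Pi_n\nabla u\,n-\nabla_n\mathcal Vf)\big)
=\mu\Delta_nf,\\
\sigma=\int\gamma_1(n)f(dn)+\iint\gamma_2(n,n')f(dn)f(dn').
\end{gather}
\end{subequations}
Here $\Pi_n=I-n\otimes n$, $\mu\ge0$, $\mathcal Vf(n)=\int k(n,n')f(dn')$, and
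$k,\gamma_1,\gamma_2$ are smooth. The second is the corotational model
\begin{equation}\label{jaumann}
\partial_t\sigma+u\cdot\nabla\sigma+\sigma W-W\sigma+\alpha\sigma+\Xi=\beta D,
\qquad \Xi\in N_{\mathcal K}(\sigma).
\end{equation}
Here $D$ and $W$ are the symmetric and skew parts of $\nabla u$, and
$\alpha,\beta\ge0$. The yield set $\mathcal K\ni0$ is a closed convex set of
symmetric matrices, with normal cone $N_{\mathcal K}$. We assume that
$\mathcal K$ is bounded (a viscoelastoplastic fluid), or that $\beta=0$, in which
case the constraint may be absent. The third family consists of integral models,
described in Section \ref{s:models}. In all three, $\sigma$ obeys an
\emph{a priori} bound in $L^\infty$, as does the vorticity of a planar ideal fluid.

For regular data these models are well understood. Global regularity for
\eqref{doi} was proved by Constantin \cite{C05} and by Otto and Tzavaras
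\cite{OT} when $\kappa=0$. For $\kappa=1$ and $d=2$ it is due to Constantin and
Masmoudi \cite{CM}; see also \cite{CFTZ,CS}. For \eqref{jaumann} with $\beta=0$,
$d=2$ and no constraint, De Anna and Paicu \cite{DP} obtain unique global
solutions in critical Besov spaces. Chupin \cite{Ch} treats integral models in
two dimensions. For general non-diffusive models, the weakest hypothesis for
uniqueness that we know is H\"older continuity of the stress, in the work of
Constantin \cite{C15} and of Constantin and La \cite{CL}. All these theorems need
a microstructure that is continuous in $x$.

For rough data, Lions and Masmoudi constructed global weak solutions of the
unconstrained corotational model \cite{LM00} and of a related model for rods
\cite{LM07}, without uniqueness. For the viscoelastoplastic model, weak solutions
were constructed with stress diffusion in \cite{EHM}, and solutions in a relaxed,
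energy-variational sense without it in \cite{EHL}. To our knowledge, it has
remained open whether the $L^\infty$ bound alone gives uniqueness, as it does in
Yudovich's theorem \cite{Y}.

We show in Section \ref{s:main} that it does. Suppose that $\fS$ is bounded and
Lipschitz in the history $G$, in the sense of Definition \ref{d:law}. Then
$P_\kappa^{\fS}$ has exactly one global weak solution when $\kappa=0$, and also
when $\kappa=1$, $d=2$ and $u_0\in L^2$. When $\kappa=1$, $d=3$ and $u_0\in L^3$,
it has exactly one Leray-Hopf solution for a short time. Only measurability in
$a$ is required. One may start, for example, from a drop of suspension of any
measurable shape in pure solvent. Section \ref{s:models} applies the theorem to
the models above.

One step of our argument adapts the uniqueness proof of Larios, Lunasin and Titi \cite{LLT}
for the Boussinesq system without heat diffusion. They write the temperature as
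$\Delta\xi$, estimate the difference of two solutions through $\nabla\xi$, and
conclude by Yudovich's method. The temperature is never differentiated. In
Section \ref{s:passive} we carry this over to the problem $P_\kappa^s$, in which
\eqref{law} is replaced by
\begin{equation}\label{passive}
\sigma(t,X(t,a))=s(t,a)
\end{equation}
for a given bounded function $s$. The force $\nabla\cdot\sigma$ is one derivative
rougher than buoyancy, so we measure the velocity one derivative lower.

The law \eqref{law} brings a further difficulty. One must compare $\nabla u_1$ at
$X_1(t,a)$ with $\nabla u_2$ at $X_2(t,a)$, although these gradients are in
general unbounded and no smoother than the stress. Put $\Phi=X_1\circ X_2^{-1}$.
For a passive stress, $\sigma_2-\sigma_1=\sigma_1\circ\Phi-\sigma_1$ is, to first
order, the divergence of $\sigma_1\otimes(\Phi-\mathrm{id})$. Thus
$\Phi-\mathrm{id}$ plays the part of $\nabla\xi$. We apply Yudovich's argument to
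its gradient. The matrices $\nabla\Phi-I$ and $(\nabla\Phi)^{-1}-I$ satisfy linear
equations with exponentially integrable coefficients, and they control the
difference of the velocity gradients along paths. Neither matrix has to be bounded.

Several other ideas are borrowed. Hoff \cite{H} compared rough solutions particle
by particle. Danchin and Mucha \cite{DM} estimated differences through a Stokes
system with nonzero divergence in Lagrangian variables. Constantin \cite{C15}
controlled singular integrals conjugated by a flow. These three arguments use
Lipschitz velocities. Sobolev regularity of flows with exponentially integrable
gradients is studied in \cite{CJ}, and our use of maximal functions follows
\cite{CD}. For compressible fluids with bounded density, where the pressure is a
rough scalar stress, uniqueness was recently obtained in \cite{PV}.

We do not treat solid walls, or models whose stress has no \emph{a priori} bound.
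For the latter, which include Oldroyd-B and the unconstrained model
\eqref{jaumann} with $\beta>0$, we prove only that there is at most one solution
with bounded stress.

\section{Preliminaries}\label{s:pre}
The torus $\nT^d$ has unit measure, $Q_T=(0,T)\times\nT^d$, and $\|\cdot\|_r$ is
the norm of $L^r(\nT^d)$. The space $\nM$ of real $d\times d$ matrices carries the
Frobenius norm. We set $(\nabla u)_{ij}=\partial_ju^i$ and take divergences of
matrices row by row. The spaces $H$ and $V$ consist of the divergence-free fields
of mean zero in $L^2$ and $H^1$. We write $P_L$ for the Leray projection and $J_n$
for a standard nonnegative mollifier in $x$. The pressure has mean zero, and the
total stress is
\[
\Sigma:=\nabla u-pI+\sigma .
\]

Let $\sigma\in L^\infty(Q_T)$. For $\kappa=0$, a \emph{Leray-Hopf solution} of
\eqref{flow} is a distributional solution $u\in L^2([0,T],V)$. For $\kappa=1$ we
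also require $u\in C_w([0,T],H)$ and
\[
\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,dr
\le\tfrac12\|u_0\|_2^2-\int_0^t\!\!\int\sigma:\nabla u\,dx\,dr .
\]
If $\kappa=0$ or $d=2$, this solution exists on $[0,T]$ and is unique. In two
dimensions the energy inequality is automatic and $u\in C([0,T],H)$; see \cite{T}.

For $\phi\in H^1$ of mean zero, the Gagliardo-Nirenberg inequality gives
$\|\phi\|_{2(d+2)/d}\le C\|\phi\|_2^{2/(d+2)}\|\nabla\phi\|_2^{d/(d+2)}$. By
H\"older's and Young's inequalities, for every $\eta>0$,
\begin{equation}\label{GN}
\int|w||F||\phi|\,dx\le\eta\|F\|_2^2+\eta\|\nabla\phi\|_2^2
+C_\eta\|w\|_{d+2}^{d+2}\|\phi\|_2^2 .
\end{equation}
The Hardy-Littlewood maximal operator $\mathsf M$ is bounded on $L^r$, uniformly
for $r\ge2$. For $F\in H^1$ and $x,y$ outside a null set (see \cite{CD}),
\begin{equation}\label{max}
|F(x)-F(y)|\le C\operatorname{dist}(x,y)\big(\mathsf M|\nabla F|(x)+\mathsf M|\nabla F|(y)\big).
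\end{equation}

\begin{lemma}[DiPerna and Lions, \cite{DL}]\label{l:flow}
Let $u\in L^2([0,T],V)$. There is a flow $X$, unique up to null sets, such that
$X(t,a)=a+\int_0^tu(r,X(r,a))\,dr$ for a.e.\ $a$, and $X(t,\cdot)$ preserves
measure. Write $F^X(t,a):=F(t,X(t,a))$. Then:
\begin{enumerate}[(i)]
\item The maps $X(t,\cdot)$ are invertible a.e., and flows over consecutive time
intervals compose. The map $F\mapsto F^X$ is an isometry of $L^r(Q_T)$ onto itself.
\item If $X^n$ is the flow of $J_nu$ and $F^n\to F$ in $L^2(Q_T)$, then
$(F^n)^{X^n}\to F^X$ in $L^2(Q_T)$.
\item Let $\theta\in L^\infty([0,T],L^2)$, $\theta_0\in L^2$ and $F\in L^1(Q_T)$.
Then $\partial_t\theta+\nabla\cdot(u\theta)=F$, $\theta(0)=\theta_0$, holds in
distributions if and only if $\theta^X(t,a)=\theta_0(a)+\int_0^tF^X(r,a)\,dr$ a.e.
\end{enumerate}
\end{lemma}

Part (ii) follows from the convergence $X^n\to X$ in measure, by approximating $F$
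with continuous functions. In (iii), one direction is a change of variables. For
the other, one integrates the equation for $J_n\theta$ along paths and uses the
commutator lemma of \cite{DL}.

The next lemma contains all the regularity of $u$ that we use. It is proved in the
appendix. The term $\eps/t$ is the initial layer caused by the rough datum $u_0$.

\begin{lemma}\label{l:reg}
Let $M\ge1$ and $\eps\in(0,1)$. If $\kappa=1$, let $u_0\in H\cap L^d$. There is
$T_\eps\in(0,1]$, depending only on $M$, $\eps$ and $u_0$, with the following
property. If $T_0\le T_\eps$ and $|\sigma|\le M$ on $Q_{T_0}$, then \eqref{flow}
has exactly one Leray-Hopf solution $u=u[\sigma]$ on $[0,T_0]$. It satisfies
\begin{gather}
\|\nabla u\|_{L^2(Q_{T_0})}\le\kappa\|u_0\|_2+M,\quad
\kappa\|u\|_{L^{d+2}(Q_{T_0})}\le1,\quad
\kappa t\|u(t)\|_\infty^2\le\eps,\label{reg1}\\
|\nabla u|+|\Sigma|\le\frac\eps t+g,\qquad
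\|g\|_{L^r(Q_{T_0})}\le CMr\quad\text{for all }r\ge2,\label{reg2}
\end{gather}
for some function $g\ge0$ and a constant $C$ that depends only on $d$.
\end{lemma}

In Sections \ref{s:pre}--\ref{s:main}, $C$ and $C_j$ depend only on $d$, while $K$
may also depend on $M$, $u_0$ and $T_0$. No constant depends on the particular
stress, or on the parameter $q\ge1$ introduced now.

Call $h\ge0$ \emph{admissible} if $\|h\|_{L^r(Q_{T_0})}\le C_*Mr$ for all $r\ge2$.
Here $C_*=C_*(d)$ is fixed large enough for the finitely many expressions that
occur below. Expanding the exponential, we find $c=c(d,M)>0$ such that every
admissible $h$ satisfies
\begin{equation}\label{tail}
\int_{Q_{T_0}}e^{8ch}\le C,\qquad
\|h\one_{\{h>q\}}\|_{L^4(Q_{T_0})}\le Ke^{-cq}.
\end{equation}
The second bound follows from $h^4\one_{\{h>q\}}\le Ke^{8ch-4cq}$. We use the
weighted norms
\[
\wn F:=\|e^{-\lambda t}F\|_{L^2(Q_{T_0})},\qquad\lambda=\Lambda q .
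\]
The numbers $\eps$ and $\Lambda\ge2$ are fixed by finitely many conditions below,
each involving only $d$ and $M$. After that we take
\begin{equation}\label{T0}
T_0\le T_\eps,\qquad\Lambda T_0<c .
\end{equation}

\begin{lemma}\label{l:hardy}
Let $b\ge0$ be absolutely continuous in $t$ for a.e.\ $a$, with $b(0,a)=0$ and
$b/t\in L^2(Q_{T_0})$. Let $\phi\ge0$, and suppose that
$\partial_tb\le\big(\frac1{4t}+\frac\lambda2\big)b+\phi$. Then
\[
\wn{b/t}\le4\wn\phi,\qquad\lambda\wn b\le4\wn\phi .
\]
\end{lemma}
\begin{proof}
We have
\[
e^{-\lambda t}b(t)\le\int_0^te^{-\lambda(t-r)/2}\,e^{-\lambda r}
\Big(\frac{b(r)}{4r}+\phi(r)\Big)dr .
\]
Hardy's inequality gives $\wn{b/t}\le\frac12\wn{b/t}+2\wn\phi$, which is the first
bound. Young's convolution inequality then gives the second.
\end{proof}

We use Yudovich's argument in the form of a fixed point lemma.

\begin{lemma}\label{l:fix}
Let $Y$ be a Banach space and $\mathcal B$ a nonempty, closed, bounded subset of
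$L^2([0,T_0],Y)$. Write $\wn x=\|e^{-\lambda t}x\|_{L^2([0,T_0],Y)}$. Suppose that
$\Lambda T_0<c$ and that $\mathcal T:\mathcal B\to\mathcal B$ satisfies
\[
\wn{\mathcal Tx-\mathcal Ty}\le\tfrac12\wn{x-y}+Ke^{-cq}
\quad\text{for all }q\ge1,\ \lambda=\Lambda q .
\]
Then $\mathcal T$ has exactly one fixed point.
\end{lemma}
\begin{proof}
Iterate the hypothesis and remove the weight. In the unweighted norm,
\[
\|\mathcal T^nx-\mathcal T^ny\|\le2^{-n}e^{\Lambda T_0q}\|x-y\|+2Ke^{-(c-\Lambda T_0)q}.
\]
The case $n=1$ shows that $\mathcal T$ is continuous. Letting $n\to\infty$ and then
$q\to\infty$ shows that the diameter of $\mathcal T^n\mathcal B$ tends to zero. So
every orbit converges to a fixed point, and there is only one.
\end{proof}

\section{Well-posedness Results for a Passively Transported Stress ($P_\kappa^s$)}
\label{s:passive}
We begin with the case in which the stress does not respond to the flow. Here the
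method of \cite{LLT} applies.

\begin{definition}
Let $s\in L^\infty(Q_{T_0},\nM)$. A \emph{weak solution} of $P_\kappa^s$ is a pair
$(u,\sigma)$ such that $\sigma\in L^\infty(Q_{T_0},\nM)$, $u$ is a Leray-Hopf
solution of \eqref{flow}, and $\sigma^X=s$ for the flow $X$ of $u$.
\end{definition}

\begin{theorem}[Existence and uniqueness for $P_\kappa^s$]\label{t:passive}
Let $u_0$ and $M$ be as in Lemma \ref{l:reg}. Let $\eps$ be small and $\Lambda$
large, depending only on $d$ and $M$, and assume \eqref{T0}. Then $P_\kappa^s$ has
exactly one weak solution on $[0,T_0]$ for every $s$ with $|s|\le M$.
\end{theorem}

\begin{proof}
Let $\mathcal B_s$ be the set of $\sigma$ with $|\sigma|\le M$ and
$\int\sigma(t)\,dx=\int s(t)\,da$ for a.e.\ $t$. It is closed and bounded in
$L^2([0,T_0],H^{-1})$. For $\sigma\in\mathcal B_s$, let $X$ be the flow of
$u[\sigma]$, and define $\mathcal U\sigma\in\mathcal B_s$ by
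$(\mathcal U\sigma)^X=s$. Weak solutions correspond exactly to fixed points of
$\mathcal U$.

Take $\sigma_1,\sigma_2\in\mathcal B_s$, with associated $u_i$, $X_i$, $g_i$.
Define matrix potentials of mean zero by
\[
\sigma_1-\sigma_2=\Delta\xi,\qquad\mathcal U\sigma_1-\mathcal U\sigma_2=\Delta\xi' .
\]
The $H^{-1}$ norms of these differences are $\|\nabla\xi\|_2$ and $\|\nabla\xi'\|_2$.

\step1{The potential controls the velocity.}
Let $\tilde u=u_1-u_2$ and $w=|u_1|+|u_2|$. Test the difference of the momentum
equations with $\psi=-\Delta^{-1}\tilde u$. This gives
\[
\frac\kappa2\frac d{dt}\|\nabla\psi\|_2^2+\|\tilde u\|_2^2
\le C\|\nabla\xi\|_2\|\tilde u\|_2+\kappa\int w\,|\tilde u||\nabla\psi|\,dx .
\]
Since $\|\nabla^2\psi\|_2=\|\tilde u\|_2$, inequality \eqref{GN} yields
\[
\kappa\frac d{dt}\|\nabla\psi\|_2^2+\|\tilde u\|_2^2
\le C\|\nabla\xi\|_2^2+C\kappa\|w\|_{d+2}^{d+2}\|\nabla\psi\|_2^2 .
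\]
Multiply by $\exp\big(-2\lambda t-C\kappa\int_0^t\|w\|_{d+2}^{d+2}\big)$ and
integrate. By \eqref{reg1} and $\kappa\psi(0)=0$,
\begin{equation}\label{p1}
\wn{\tilde u}\le C\wn{\nabla\xi}.
\end{equation}

\step2{The velocity controls the displacement.}
Let $b=\operatorname{dist}(X_1,X_2)\le\sqrt d$. By Hardy's inequality,
$b/t\in L^2(Q_{T_0})$. By \eqref{max} and \eqref{reg2},
\[
\partial_tb\le|\tilde u^{X_2}|+|u_1^{X_1}-u_1^{X_2}|
\le|\tilde u^{X_2}|+\Big(\frac{C\eps}t+h\Big)b,
\]
where $h=C(\mathsf Mg_1)^{X_1}+C(\mathsf Mg_1)^{X_2}$ is admissible. We have
$hb\le qb+\sqrt d\,h\one_{\{h>q\}}$. If $C\eps\le\frac14$, then Lemma
\ref{l:hardy} and \eqref{tail} give
\begin{equation}\label{p2}
\wn b\le\frac4\lambda\big(\wn{\tilde u}+Ke^{-cq}\big).
\end{equation}

\step3{The displacement controls the new potential.}
For smooth $\phi:\nT^d\to\nM$, a change of variables and \eqref{max} give
\[
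\Big|\int\Delta\xi':\phi\,dx\Big|
=\Big|\int s:\big(\phi(X_1)-\phi(X_2)\big)\,da\Big|
\le CM\|b\|_2\|\nabla\phi\|_2 .
\]
Hence $\|\nabla\xi'\|_2\le CM\|b\|_2$. Together with \eqref{p1} and \eqref{p2},
this yields
\[
\wn{\nabla\xi'}\le\frac{CM}\Lambda\wn{\nabla\xi}+Ke^{-cq}.
\]
Take $\Lambda\ge2CM$ and apply Lemma \ref{l:fix}.
\end{proof}

\section{Global Well-posedness Results for a Stress With Memory ($P_\kappa^{\fS}$)}
\label{s:main}

\begin{definition}[Bounded Lipschitz law]\label{d:law}
Let $T>0$ and $M\ge1$. A \emph{bounded Lipschitz law} is a map
$\fS:\nT^d\times L^2([0,T],\nM)\to C([0,T],\nM)$ that is measurable in its first
argument and satisfies, for all $a$, $G$, $G'$ and $t$,
\begin{gather}
|\fS(a,G)(t)|\le M,\label{H1}\\
|\fS(a,G)(t)-\fS(a,G')(t)|\le M\int_0^te^{M\int_r^t(1+|G|+|G'|)}\,|G(r)-G'(r)|\,dr .
\label{H2}
\end{gather}
\end{definition}

By \eqref{H2}, $\fS(a,G)(t)$ depends only on $G|_{[0,t]}$, so the law restricts to
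shorter intervals. It is also continuous in $G$. Therefore
$\fS(a,G(\cdot,a))(t)$ is jointly measurable whenever $G\in L^2(Q_T)$.

\begin{definition}[Weak solution]\label{d:sol}
A \emph{weak solution} of $P_\kappa^{\fS}$ on $[0,T]$ is a pair $(u,\sigma)$ such
that $\sigma\in L^\infty(Q_T,\nM)$, $u$ is a Leray-Hopf solution of \eqref{flow},
and \eqref{law} holds a.e.\ for the flow $X$ of $u$.
\end{definition}

\begin{theorem}[Global existence and uniqueness]\label{t:main}
Let $T>0$ be arbitrary, and let $\fS$ be a bounded Lipschitz law.
\begin{enumerate}[(i)]
\item Suppose that $\kappa=0$ and $d\in\{2,3\}$, or that $\kappa=1$, $d=2$ and
$u_0\in H$. Then $P_\kappa^{\fS}$ has exactly one weak solution on $[0,T]$.
\item Suppose that $\kappa=1$, $d=3$ and $u_0\in H\cap L^3$. Then $P_\kappa^{\fS}$
has exactly one weak solution on $[0,T_0]$ for every $T_0\le T$ that is small
enough in terms of $u_0$ and $M$.
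\end{enumerate}
\end{theorem}

The main ingredient is the following estimate. Both of its sides compare the two
flows at the same particle, rather than at the same point.

\begin{proposition}[Stability along particle paths]\label{p:key}
Let $u_0$ and $M$ be as in Lemma \ref{l:reg}. Let $\eps$ be small and $\Lambda$
large, depending only on $d$, and assume \eqref{T0}. For $i=1,2$, let
$|\sigma_i|\le M$, let $X_i$ be the flow of $u_i=u[\sigma_i]$, and put
$s_i=\sigma_i^{X_i}$ and $G_i=(\nabla u_i)^{X_i}$. Then, for all $q\ge1$ and
$\lambda=\Lambda q$,
\begin{equation}\label{key}
\wn{G_1-G_2}\le C_2\wn{s_1-s_2}+Ke^{-cq}.
\end{equation}
\end{proposition}

\begin{proof}\leavevmode
\step1{Reduction to smooth fields.}
The field $u_i^n=J_nu_i$ solves \eqref{flow} with pressure $J_np_i$, initial value
$J_nu_0$, and stress
\[
\sigma_i^n=J_n\sigma_i+\kappa R_i^n,\qquad
R_i^n=u_i^n\otimes u_i^n-J_n(u_i\otimes u_i).
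\]
By \eqref{reg1}, $\kappa|R_i^n|\le2\eps/t$ and $\kappa R_i^n\to0$ in
$L^2(Q_{T_0})$. The first two bounds of \eqref{reg1} hold for $u_i^n$, and the
corresponding total stress satisfies
\begin{equation}\label{dom}
|\nabla u_i^n|+|\Sigma_i^n|\le\frac{3\eps}t+J_ng_i .
\end{equation}
By Lemma \ref{l:flow}(ii), the functions $G_i^n$ and $s_i^n$ built from these
fields converge in $L^2(Q_{T_0})$ to $G_i$ and $s_i$. It is therefore enough to
prove \eqref{key} for the mollified fields, with constants independent of $n$.

From now on we drop the index $n$ and write $g_i$ for $J_ng_i$. All spatial
derivatives of the fields are bounded, and the $X_i(t,\cdot)$ are smooth
volume-preserving diffeomorphisms. The function $h=g_1^{X_1}+g_2^{X_2}$ is admissible.

\step2{The equation for the difference.}
Set
\[
\Phi(t)=X_1(t)\circ X_2(t)^{-1},\qquad A=\nabla\Phi,\qquad
D_t=\partial_t+u_2\cdot\nabla .
\]
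Then $\det A=1$ and $D_t\Phi=u_1\circ\Phi$. Hence
$D_t(F\circ\Phi)=(\partial_tF+u_1\cdot\nabla F)\circ\Phi$ for any $F$. Piola's
identity reads
$(\nabla\cdot\Sigma_1)\circ\Phi=\nabla\cdot\big((\Sigma_1\circ\Phi)A^{-T}\big)$.
Define
\begin{gather*}
z=u_1\circ\Phi-u_2,\qquad\tilde G=(\nabla u_1)\circ\Phi-\nabla u_2,\qquad
\tilde\sigma=\sigma_1\circ\Phi-\sigma_2,\qquad\tilde p=p_1\circ\Phi-p_2,\\
E_1=\big((\nabla u_1)\circ\Phi\big)(A-I),\qquad
E_2=(\Sigma_1\circ\Phi)(A^{-T}-I).
\end{gather*}
Then $\tilde G^{X_2}=G_1-G_2$ and $\tilde\sigma^{X_2}=s_1-s_2$. The field $z$ has
mean zero. By the chain rule, $\nabla z=\tilde G+E_1$, and
$\operatorname{tr}\tilde G=0$. Compose $\kappa(\partial_tu_1+u_1\cdot\nabla
u_1)=\nabla\cdot\Sigma_1$ with $\Phi$, and subtract
$\kappa D_tu_2=\nabla\cdot\Sigma_2$. We obtain
\begin{equation}\label{z}
\kappa D_tz=\Delta z-\nabla\tilde p+\nabla\cdot(\tilde\sigma+E_2-E_1),\qquad
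\nabla\cdot z=\operatorname{tr}E_1,\qquad\kappa z(0)=0 .
\end{equation}

\step3{The energy estimate.}
Let $y=P_Lz$. Since $z-y$ is a gradient,
\[
\|\nabla(z-y)\|_2=\|\nabla\cdot z\|_2\le\sqrt d\,\|E_1\|_2 .
\]
Test \eqref{z} with $y$. The terms $\nabla\tilde p$, $\partial_t(z-y)$ and
$\Delta(z-y)$ are gradients, so they drop out. In particular, no time derivative
of $E_1$ appears. Since $\int(u_2\cdot\nabla y)\cdot y\,dx=0$, we get
\[
\frac\kappa2\frac d{dt}\|y\|_2^2+\|\nabla y\|_2^2
=-\int(\tilde\sigma+E_2-E_1):\nabla y\,dx
-\kappa\int\big(u_2\cdot\nabla(z-y)\big)\cdot y\,dx .
\]
Put $E=|E_1|+|E_2|$. By \eqref{GN},
\[
\kappa\frac d{dt}\|y\|_2^2+\|\nabla y\|_2^2
\le C\|\tilde\sigma\|_2^2+C\|E\|_2^2+C\kappa\|u_2\|_{d+2}^{d+2}\|y\|_2^2 .
\]
Integrating as in the proof of \eqref{p1} gives
$\wn{\nabla y}\le C\wn{\tilde\sigma}+C\wn E$. Since
$\tilde G=\nabla y+\nabla(z-y)-E_1$, we conclude that
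\begin{equation}\label{energy}
\wn{G_1-G_2}\le C_1\wn{s_1-s_2}+C_1\wn E .
\end{equation}

\step4{A crude bound on the relative deformation.}
Let $b=\big(|A-I|+|A^{-1}-I|\big)^{X_2}$. We claim that, if $\eps\le\frac1{100}$,
\begin{equation}\label{crude}
\|b\|_{L^4(Q_{T_0})}\le K .
\end{equation}
We have $A^{X_2}=\nabla X_1(\nabla X_2)^{-1}$ and
$\partial_t\nabla X_i=G_i\nabla X_i$. By \eqref{dom},
\[
b(t,a)\le C\exp\int_0^{T_0}(|G_1|+|G_2|)\,dr
\le C\exp\Big(I_1+I_2+\int_0^{T_0}h\,dr\Big),
\]
where $I_i(a)=\int_0^{T_0}\min\{|G_i(r,a)|,3\eps/r\}\,dr$. For $0<\delta\le1$,
\[
I_i\le\int_0^{\min\{\delta,T_0\}}|G_i|\,dr+3\eps\log\frac1\delta .
\]
By Chebyshev's inequality, the integral on the right exceeds $1$ only on a set of
measure at most $\delta\|G_i\|_{L^2(Q_{T_0})}^2\le K\delta$. Taking
$\delta=e^{-\ell/(3\eps)}$ gives $|\{I_i>1+\ell\}|\le Ke^{-33\ell}$ for all
$\ell\ge0$. Thus $\int e^{16I_i}\,da\le K$. Also, since $T_0\le c$, Jensen's
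inequality and \eqref{tail} give
\[
\int\exp\Big(8\int_0^{T_0}h\,dr\Big)da\le\frac1{T_0}\int_{Q_{T_0}}e^{8T_0h}\le K .
\]
H\"older's inequality now proves \eqref{crude}.

\step5{The Yudovich estimate for the relative deformation.}
Write $\hat G=(\nabla u_1)\circ\Phi$. Differentiating $D_t\Phi=u_1\circ\Phi$ gives
$D_tA=\hat GA-A\nabla u_2$. Therefore
\begin{align*}
D_t(A-I)&=\tilde G+\hat G(A-I)-(A-I)\nabla u_2,\\
D_t(A^{-1}-I)&=-\tilde G-(A^{-1}-I)\hat G+\nabla u_2\,(A^{-1}-I).
\end{align*}
Compose with $X_2$ and use \eqref{dom}. With $\varrho=hb\one_{\{h>q\}}$, we find
\begin{equation}\label{bE}
\partial_tb\le2|G_1-G_2|+\Big(\frac{6\eps}t+q\Big)b+\varrho,\qquad
E^{X_2}\le\Big(\frac{3\eps}t+q\Big)b+\varrho .
\end{equation}
By \eqref{tail} and \eqref{crude}, $\wn\varrho\le Ke^{-cq}$. Since the fields are
smooth and $A(0)=I$, the quotient $b/t$ is bounded. Lemma \ref{l:hardy} thus
applies to the first inequality in \eqref{bE}. Inserting its conclusions into the
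second gives
\[
\wn E\le\Big(12\eps+\frac4\Lambda\Big)\big(2\wn{G_1-G_2}+\wn\varrho\big)+\wn\varrho .
\]
Choose $\eps$ and $\Lambda$ so that $2C_1(12\eps+4/\Lambda)\le\frac12$. Then
\eqref{energy} yields \eqref{key} with $C_2=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]\leavevmode
\step1{Formulation as a fixed point problem.}
Fix $\eps$ and $\Lambda$ as in Theorem \ref{t:passive} and Proposition
\ref{p:key}, with $\eps\le1/(8M)$ and $\Lambda\ge M$ in addition. Let $T_0\le T$
satisfy \eqref{T0} and $C_2Me^{2M}T_0\le\frac12$. Set
\[
\mathcal B=\{s\in L^2(Q_{T_0},\nM):|s|\le M\}.
\]
For $s\in\mathcal B$, let $(u,\sigma)$ be the solution of $P_\kappa^s$, let $X$ be
its flow, and let $G=(\nabla u)^X$. Define
$(\mathcal Ts)(t,a)=\fS(a,G(\cdot,a))(t)$. By \eqref{H1}, $\mathcal T$ maps
$\mathcal B$ into itself, and every weak solution of $P_\kappa^{\fS}$ has
$|\sigma|\le M$. By Theorem \ref{t:passive}, the map
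$(u,\sigma)\mapsto\sigma^X$ is a bijection between weak solutions on $[0,T_0]$ and
fixed points of $\mathcal T$.

\step2{Local existence and uniqueness.}
Take $s_1,s_2\in\mathcal B$. By \eqref{reg2}, $|G_1|+|G_2|\le2\eps/t+h$, where
$h=g_1^{X_1}+g_2^{X_2}$ is admissible. Call a label $a$ \emph{good} if
$\int_0^{T_0}h\one_{\{h>q\}}\,dt\le1$. By Chebyshev's inequality and \eqref{tail},
the other labels form a set of measure at most $Ke^{-2cq}$. On that set we use
only $|\mathcal Ts_1-\mathcal Ts_2|\le2M$.

For a good label and $0<r<t\le T_0$,
\[
e^{M\int_r^t(1+|G_1|+|G_2|)}\le e^{2M}(t/r)^{2M\eps}e^{Mq(t-r)}
\le e^{2M}(t/r)^{1/4}e^{\lambda(t-r)} .
\]
By \eqref{H2} and the Cauchy-Schwarz inequality,
\[
e^{-\lambda t}|\mathcal Ts_1-\mathcal Ts_2|(t,a)
\le Me^{2M}\sqrt{2t}\,
\Big(\int_0^{T_0}e^{-2\lambda r}|G_1-G_2|^2(r,a)\,dr\Big)^{1/2}.
\]
Integrating the square over $Q_{T_0}$ and using \eqref{key}, we obtain
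\[
\wn{\mathcal Ts_1-\mathcal Ts_2}\le Me^{2M}T_0\wn{G_1-G_2}+Ke^{-cq}
\le\tfrac12\wn{s_1-s_2}+Ke^{-cq}.
\]
By Lemma \ref{l:fix}, there is exactly one weak solution on $[0,T_0]$, for every
sufficiently small $T_0$. This proves (ii).

\step3{Continuation in case (i).}
Let $T_*\le T$ be the supremum of the times $T'$ such that there is exactly one
weak solution on $[0,T'']$ for every $T''\le T'$. These solutions are restrictions
of one another. They define a stress on $Q_{T_*}$ with $|\sigma|\le M$. Since
$\kappa=0$ or $d=2$, the associated Leray-Hopf solution exists on the closed
interval $[0,T_*]$, and $u(T_*)\in H$ if $\kappa=1$. We thus have exactly one weak
solution on $[0,T_*]$.

Suppose that $T_*<T$. For $x=X(T_*,a)$, define
\[
\fS_*(x,G')(t)=\fS\big(a,G(\cdot,a)\oplus G'\big)(T_*+t),
\]
where $\oplus$ denotes concatenation at time $T_*$. Set $\fS_*=0$ on the null set
where this is undefined. Then $\fS_*$ satisfies \eqref{H1} and \eqref{H2} with the
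same $M$. By Lemma \ref{l:flow}(i), extensions of $(u,\sigma)$ beyond $T_*$ are
exactly the weak solutions of $P_\kappa^{\fS_*}$, with initial velocity $u(T_*)$
if $\kappa=1$. By Step 2, such an extension exists and is unique for a short time.
This contradicts the definition of $T_*$. Hence $T_*=T$.
\end{proof}

\section{The Smoluchowski, Corotational and Integral Models}\label{s:models}
In this section, $\kappa$, $d$, $u_0$ and the time interval are as in either part
of Theorem \ref{t:main}. In particular, the results are global in case (i). The
velocity is always a Leray-Hopf solution of \eqref{flow}. Constants may now depend
on the model and on the bound for the initial microstructure.

\begin{theorem}[The Smoluchowski model]\label{t:doi}
Let $x\mapsto f_0(x,\cdot)$ be a weakly measurable family of nonnegative measures
on $\nS^{d-1}$ with bounded total mass. Then \eqref{flow}, \eqref{doi} has exactly
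one distributional solution $(u,f)$ with $f(0)=f_0$ such that $f(t,x,\cdot)$ is a
weakly measurable family of nonnegative measures with bounded total mass.
\end{theorem}

\begin{proof}
For $G\in L^2([0,T],\nM)$, consider the equation on the sphere
\begin{equation}\label{sphere}
\partial_tm+\nabla_n\cdot(mU)=\mu\Delta_nm,\qquad
U=\Pi_nGn-\nabla_n\mathcal Vm .
\end{equation}
It conserves mass. Put $\|m\|_*=\sup\{\int\phi\,dm:\|\phi\|_{C^1}\le1\}$. Let
$m,m'$ be weakly continuous solutions with histories $G,G'$ and drifts $U,U'$. Solve
$\partial_r\phi+U\cdot\nabla_n\phi+\mu\Delta_n\phi=0$ backward from smooth data at
time $t$. The sphere has nonnegative Ricci curvature. So Bochner's formula and the
maximum principle give
\[
\|\phi(r)\|_{C^1}\le e(r,t)\|\phi(t)\|_{C^1},\qquad
e(r,t):=\exp\Big(C\int_r^t(1+|G|)\Big).
\]
We also have $\|U-U'\|_\infty\le|G-G'|+C\|m-m'\|_*$. Testing the equations for $m$
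and $m'$ with $\phi$, we find
\[
\|(m-m')(t)\|_*\le e(0,t)\|(m-m')(0)\|_*
+C\int_0^te(r,t)\big(|G-G'|+\|m-m'\|_*\big)\,dr .
\]
The same estimate shows that the iteration with frozen drift converges. Hence
\eqref{sphere} has a unique solution, which depends continuously on $m(0)$.

Let $\fS(a,G)$ be the stress of the solution with $m(0)=f_0(a,\cdot)$. It is
bounded, because the mass is. It is also Lipschitz with respect to $\|m\|_*$.
Dividing the last inequality by $e(0,t)$ and applying Gr\"onwall's lemma gives
\eqref{H2}. Thus $\fS$ is a bounded Lipschitz law.

Finally, apply Lemma \ref{l:flow}(iii) to $\theta=\int\phi\,f(dn)$, for $\phi$ in a
countable set of smooth functions dense in $C^2(\nS^{d-1})$. It shows that $f$
solves the first equation of \eqref{doi} if and only if, for a.e.\ $a$, the
function $f^X(\cdot,a)$ agrees a.e.\ with the solution of \eqref{sphere} with
history $G(\cdot,a)$ and datum $f_0(a,\cdot)$. Theorem \ref{t:main} concludes the
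proof.
\end{proof}

\begin{theorem}[The corotational model]\label{t:jaumann}
Assume that $\mathcal K$ is bounded or that $\beta=0$. Let
$\sigma_0\in L^\infty(\nT^d,\mathcal K)$. Then \eqref{flow}, \eqref{jaumann} has
exactly one distributional solution with $\sigma(0)=\sigma_0$ such that
$\sigma\in L^\infty([0,T],L^2)$, $\Xi\in L^1(Q_T)$, and $\sigma\in\mathcal K$,
$\Xi\in N_{\mathcal K}(\sigma)$ a.e.
\end{theorem}

\begin{proof}
By Lemma \ref{l:flow}(iii), \eqref{jaumann} is equivalent to the statement that,
for a.e.\ $a$, the function $y=\sigma^X(\cdot,a)$ solves
\begin{equation}\label{incl}
\dot y+N_{\mathcal K}(y)\ni F:=Wy-yW-\alpha y+\beta D,\qquad y(0)=\sigma_0(a).
\end{equation}
Here $D$ and $W$ are the symmetric and skew parts of $G(\cdot,a)$. For a given
$F\in L^2$, the inclusion has a unique solution in $H^1$, and the solution map is
a contraction from $L^1$ to $L^\infty$ \cite[Chapter III]{B}. Picard iteration then
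solves \eqref{incl}. The multiplier $\Xi=F-\dot y$ is orthogonal to $\dot y$ a.e.,
so $|\Xi|\le|F|$.

If $\mathcal K$ is bounded, so is $y$. If $\beta=0$, then
$|y|\le|\sigma_0(a)|$, because $(Wy-yW):y=0$ and $\Xi:y\ge0$. In both cases
$|\Xi|\le C(1+|G|)$, so the multiplier is square integrable on $Q_T$. For two
solutions, the same cancellation and the monotonicity of $N_{\mathcal K}$ give
\[
\frac d{dt}|y-y'|\le(2|y'|+\beta)|G-G'| .
\]
So $\fS(a,G)=y$ depends continuously on $\sigma_0(a)$ and satisfies \eqref{H1} and
\eqref{H2}. Theorem \ref{t:main} applies.
\end{proof}

Integral models are defined directly in the form \eqref{law}. Let $F(t,r)$ solve
$\partial_tF=GF$ for $t\ge r_+:=\max\{r,0\}$. For $r\ge0$ we impose $F(r,r)=I$. For
$r<0$ we impose $F(0,r)=F_0(a,r)$, an arbitrary measurable field of invertible
matrices. Given a memory function $\chi\in L^1(0,\infty)$ and a strain measure
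$\mathcal S\in C^1(GL_d,\nM)$, set
\begin{equation}\label{kbkz}
\fS(a,G)(t)=\int_{-\infty}^t\chi(t-r)\,\mathcal S(F(t,r))\,dr .
\end{equation}

\begin{theorem}[Integral models]
Suppose that $|\mathcal S(F)|\le C$ and $|\mathcal S'(F)[ZF]|\le C|Z|$ for all
$F\in GL_d$ and $Z\in\nM$. Then $P_\kappa^{\fS}$, with the law \eqref{kbkz}, has
exactly one weak solution.
\end{theorem}

\begin{proof}
The bound \eqref{H1}, continuity in $t$ and measurability in $a$ are clear. Let
$F_\vartheta$ correspond to the history $G'+\vartheta(G-G')$, for
$0\le\vartheta\le1$. Duhamel's formula gives
$\partial_\vartheta F_\vartheta(t,r)=ZF_\vartheta(t,r)$, where
\[
Z=\int_{r_+}^tF_\vartheta(t,r')\,(G-G')(r')\,F_\vartheta(t,r')^{-1}\,dr' .
\]
Hence $|Z|\le C\int_0^te^{2\int_{r'}^t(|G|+|G'|)}|G-G'|(r')\,dr'$. Integrating in
$\vartheta$ and $r$ proves \eqref{H2}.
\end{proof}

\begin{remark}
The hypotheses hold for the Doi-Edwards strain measure
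\[
\mathcal S(F)=\int_{\nS^{d-1}}\frac{Fn\otimes Fn}{|Fn|^2}\,dn .
\]
Indeed, the derivative of $Fn/|Fn|$ in the direction $ZF$ has length at most $|Z|$.
\end{remark}

Without an \emph{a priori} bound on the stress, the uniqueness statement survives
in conditional form.

\begin{theorem}[Uniqueness of bounded solutions]
Couple \eqref{flow} to
\[
\partial_ty+u\cdot\nabla y=\mathcal A_0(y)+\mathcal A_1(y)[\nabla u],\qquad
\sigma=\Gamma(y),\qquad y(0)=y_0\in L^\infty(\nT^d,\nR^N).
\]
Here $\mathcal A_0$, $\mathcal A_1$ and $\Gamma$ are locally Lipschitz in $y$, and
$\mathcal A_1(y)$ acts linearly on $\nM$. For $\kappa$, $d$ and $u_0$ as in Theorem
\ref{t:main}(i), there is at most one distributional solution with
$y\in L^\infty(Q_T)$.
\end{theorem}

\begin{proof}
Given two such solutions, cut off $\mathcal A_0$, $\mathcal A_1$ and $\Gamma$
outside a ball that contains both ranges. The ordinary differential equation
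$\dot y=\mathcal A_0(y)+\mathcal A_1(y)[G]$ then satisfies
\[
\frac d{dt}|y-y'|\le C(1+|G|)|y-y'|+C|G-G'| .
\]
So $\fS(a,G)=\Gamma(y)$ is a bounded Lipschitz law. By Lemma \ref{l:flow}(iii),
both solutions solve $P_\kappa^{\fS}$. Their velocities therefore agree, and then
so do their fields $y$.
\end{proof}

This applies to the Oldroyd-B and Giesekus models. It also applies to viscous,
non-resistive magnetohydrodynamics, with $y=B$ and $\sigma=B\otimes B$. We make no
claim that bounded solutions of these systems exist for all bounded data.

\section{Appendix}
We prove Lemma \ref{l:reg}. The first bound in \eqref{reg1} is the energy
inequality. If $\kappa=0$, then $\nabla u$ and $p$ are Calder\'on-Zygmund
transforms of $\sigma$ in $x$. Their $L^r$ norms are at most $CMr$, and the lemma
holds with $T_\eps=1$.

Let $\kappa=1$, and extend $\sigma$ by zero for $t>T_0$. Put
$\mathcal L_t=e^{t\Delta}P_L\nabla\cdot\,$. The mild form of \eqref{flow} is
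\begin{equation}\label{mild}
u=e^{t\Delta}u_0+v-\mathcal N(u,u),
\end{equation}
where
\[
v=\int_0^t\mathcal L_{t-r}\sigma\,dr,\qquad
\mathcal N(u,u')=\int_0^t\mathcal L_{t-r}(u\otimes u')\,dr .
\]
The Oseen kernel $\mathcal O$ of $e^{t\Delta}P_L$ on $\nR^d$ satisfies
\[
|\partial_t^k\nabla^m\mathcal O(t,x)|\le C_{k,m}(|x|+\sqrt t)^{-d-m-2k},\qquad t>0 .
\]

\step1{The part driven by the stress.}
On $\nR^{1+d}$, the map $\sigma\mapsto\nabla v$ is bounded on $L^2$ by Plancherel's
theorem. Off the diagonal, its kernel is built from
$\one_{\{t>0\}}\nabla^2\mathcal O$. This kernel satisfies H\"ormander's condition
for parabolic balls. For $t>0$ this follows from the bounds above. For a translation
of parabolic size $\delta$, the jump at $t=0$ contributes at most
\[
C\int_{|t|<\delta^2}\int_{|x|>\delta}|x|^{-d-2}\,dx\,dt\le C .
\]
So the map and its adjoint are of weak type $(1,1)$ \cite[Chapter I]{S}. By
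interpolation and duality, the norm of the map on $L^r$ is at most $Cr$ for $r\ge2$.

Extend $\sigma$ periodically. The part of $\sigma$ at distance at least $1$ from
the unit cell contributes at most $CM$ to $\nabla v$ in that cell, for $t\le1$.
Hence $\|\nabla v\|_{L^r(Q_1)}\le CMr$. The same bound holds for
$p_\sigma:=\Delta^{-1}\nabla\cdot(\nabla\cdot\sigma)$.

\step2{Kato's iteration.}
Following \cite{K,FJR}, set
\[
\|u\|_{\mathcal X}=\|u\|_{L^{d+2}(Q_{T_\eps})}
+\sup_{0<t<T_\eps}\big(t^{1/4}\|u(t)\|_{2d}+t^{3/4}\|u(t)\|_{C^{1/2}}\big).
\]
Interpolation gives $\|u(t)\|_\infty\le Ct^{-1/2}\|u\|_{\mathcal X}$. Thus
$F=u\otimes u'$ satisfies
\begin{equation}\label{prod}
t^{1/2}\|F(t)\|_d+t^{5/4}\|F(t)\|_{C^{1/2}}\le C\|u\|_{\mathcal X}\|u'\|_{\mathcal X}.
\end{equation}
For $t\le1$, the kernel bounds give
\begin{gather*}
t^{3/4}\|\mathcal L_tF\|_{2d}+t^{5/4}\|\mathcal L_tF\|_{C^{1/2}}
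+t^{3/2}\|\nabla\mathcal L_tF\|_\infty\le C\|F\|_d,\\
t^{1/2}\|\mathcal L_tF\|_{C^{1/2}}+t^{3/4}\|\nabla\mathcal L_tF\|_\infty
\le C\|F\|_{C^{1/2}},\\
t^{3/4}\|\mathcal L_tF\|_{C^{1/2}}\le C\|F\|_\infty .
\end{gather*}
To bound $\mathcal N$ in $L^{2d}$, use the first line on $(0,t)$. To bound
$\mathcal N$ in $C^{1/2}$ and $\nabla\mathcal N$ in $L^\infty$, use the first line
on $(0,t/2)$ and the second on $(t/2,t)$. The $L^{d+2}$ bound is the parabolic
Hardy-Littlewood-Sobolev inequality. Altogether,
\[
\|\mathcal N(u,u')\|_{\mathcal X}+\sup_{0<t<T_\eps}t\|\nabla\mathcal N(u,u')(t)\|_\infty
\le C\|u\|_{\mathcal X}\|u'\|_{\mathcal X}.
\]
The third line gives $\|v\|_{\mathcal X}\le CMT_\eps^{1/4}$. The quantity
\[
\|e^{t\Delta}u_0\|_{\mathcal X}+\sup_{0<t<T_\eps}t\|\nabla e^{t\Delta}u_0\|_\infty
\]
is at most $C\|u_0\|_d$; see \cite{G} for the $L^{d+2}$ part. By density of smooth
fields, it tends to zero with $T_\eps$.

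Given a small $\delta>0$, choose $T_\eps$ so that this quantity and
$\|v\|_{\mathcal X}$ add up to at most $\delta$. The contraction principle then
solves \eqref{mild} with $\|u\|_{\mathcal X}\le2\delta$, and
\[
t\|\nabla(u-v)(t)\|_\infty\le C\delta,\qquad t\|u(t)\|_\infty^2\le C\delta^2 .
\]
Since $u\otimes u\in L^2(Q_{T_\eps})$, the field $u$ lies in the energy class and
satisfies the energy equality. Since $u\in L^{d+2}(Q_{T_\eps})$, the Prodi-Serrin
weak-strong uniqueness theorem \cite{Se,T} shows that it is the only Leray-Hopf
solution.

\step3{The pressure.}
We have $p-p_\sigma=-\Delta^{-1}\nabla\cdot(\nabla\cdot(u\otimes u))$. The Riesz
transforms are bounded on $L^d$ and on $C^{1/2}$. The interpolation inequality
$\|F\|_\infty\le C\|F\|_d^{1/3}\|F\|_{C^{1/2}}^{2/3}$ and \eqref{prod} therefore give
\[
t\|(p-p_\sigma)(t)\|_\infty\le C\delta^2 .
\]
Taking $\delta$ to be a small multiple of $\eps$, we obtain \eqref{reg1} and
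\eqref{reg2} with $g=2|\nabla v|+\sqrt d\,|p_\sigma|+M$. \qed

\end{document}
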